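\documentclass[10pt, a4paper, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sch}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\loc}{\mathrm{loc}}

\title{Weyl asymptotics and resolvent growth for a forward-backward heat operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the decay of the singular values of the resolvent of the periodic operator $\varepsilon(fu')'+u'$, where $f$ is odd and positive on $(0,\pi)$. When $f$ has simple zeros they obey a Weyl law of order $n^{-2}$, so the resolvent lies in the Schatten class $\sch_p$ exactly for $p>1/2$. The best range previously known was $p>2/3$. With no smoothness assumed on $f$, we give a necessary and sufficient condition for each value of $p$. From the Weyl law we derive the exact exponential growth rates of the resolvent norm and of the spectral projections, the completeness of the eigenfunctions, and a description of all the initial data for which the associated forward-backward heat equation can be solved.
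\end{abstract}

\tableofcontents

\section{Introduction}

Let $\varepsilon>0$ and let $f$ be an odd function which is positive on $(0,\pi)$. We study the differential expression
\[
\ell u=\varepsilon(fu')'+u',
\]
its periodic realisation $L$ in $L^2(-\pi,\pi)$, and the evolution problem
\begin{equation}\label{evol}
\partial_tu+Lu=0\quad(0<t<T),\qquad u(0)=g .
\end{equation}
For $f(x)=\sin x$ this is the model of Benilov, O'Brien and Sazonov \cite{BOS} for a viscous film inside a rotating cylinder. The diffusion runs forward in time for $x<0$ and backward for $x>0$. Even so, the spectrum of $L$ is discrete and purely imaginary. See \cite{CP,Dav,W1,W2} for the sine and \cite{BLM,BLM2} for more general $f$.

The Schatten class of the resolvent has been narrowed down in several steps. For the sine, Davies \cite{Dav} showed that it is Hilbert-Schmidt. Chugunova, Karabash and Pyatkov \cite{CKP} placed it in $\sch_p$ for $p>2/3$ if $\varepsilon\le1$, and for $p>2\varepsilon/(\varepsilon+2)$ if $1<\varepsilon<2$. Boulton, Levitin and Marletta \cite{BLM2} obtained $p>1$ for a class of $f$. They noted that $p=1/2$ fails for the sine, and left open whether every $p>1/2$ is allowed. Boulton, Marletta and Rule \cite[Theorem~8]{BMR} reached $p>2/3$. Their hypotheses include that $f$ is absolutely continuous, $f(x+\pi)=-f(x)$, $f(x)=cx+O(x^{1+\delta})$ near $0$ and $0<\varepsilon c<2$. The same exponent appears in the later work of Boulton and Marletta \cite{BM}, where $f$ does not vanish at the end points. We know of no improvement on it.

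Throughout this paper $\varepsilon>0$ is arbitrary, and we only assume that
\begin{enumerate}
\item $f:(-\pi,\pi)\to\R$ is measurable, odd and positive a.e.\ on $(0,\pi)$, and
\item $1/f\in L^1_\loc(0,\pi)$ and $\int_0^1dx/f(x)=\infty$.
\end{enumerate}
Put $a=\varepsilon f$ and
\[
\sigma(x)=\int_{\pi/2}^x\frac{dy}{a(y)},\qquad \tau=\int_0^\pi\frac{dy}{\sqrt{a(y)}}\in(0,\infty].
\]
For $k\in\Z$ let $d_k$ be the length of the cell $J_k=\{x\in(0,\pi):k\le\sigma(x)<k+1\}$. Our main result, Theorem~\ref{main}, decides membership of the resolvent in $\sch_p$ for every $p>0$ in terms of the sequence $(d_k)$. It also shows that, if
\begin{equation}\tag{W}\label{W}
\sum_{k\in\Z}d_k^{1/2}<\infty,
\end{equation}
then the singular values of the resolvent satisfy
\[
s_n\sim\Big(\frac{2\tau}{\pi n}\Big)^2 .
\]
Condition \eqref{W} holds for all the coefficients of \cite{BMR} and, after rescaling the interval, for those of \cite{BM}. So the question in \cite{BLM2} has a positive answer, and the exponent $1/2$ is sharp. For regular $f$ we also obtain the optimal remainder in the counting function.

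The rest of the paper draws consequences, under \eqref{W} alone. On rays off the axes, Boulton and Marletta \cite{BM} bounded $\log\|(L-z)^{-1}\|$ below by a multiple of $|z|^{1/2}$ and above by a multiple of $|z|^p$, $p>2/3$. In Theorem~\ref{resolvent} we find its exact leading term in the whole plane. In Theorem~\ref{basis} we show that the eigenfunctions are complete, and that the $n$th spectral projection has norm $e^{\pi|n|+o(|n|)}$ whatever $f$ and $\varepsilon$ are. So they never form a Schauder basis. Completeness for the sine is proved in \cite{CKP}, and unconditional bases were excluded for $f\in C^7$ in \cite[Theorem~13]{BMR}.

Necessary regularity conditions for the solvability of \eqref{evol} were found in \cite{CKP,BMR}. In Theorem~\ref{cauchy} we give a condition which is necessary and sufficient, and we show that every local solution is global. At the end of \cite[Section~4]{BMR} it is asked whether a solution exists when $g$ is supported in $(-\pi,0)$. Theorem~\ref{support} shows that it does not, unless $g=0$.

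Numbered statements of \cite{BMR} refer to its arXiv version.

\section{The time independent problem}

For $0\le y<x\le\pi$ let
\[
K(x,y)=1-e^{\sigma(y)-\sigma(x)},
\]
with $e^{-\infty}=0$, and let $K(x,y)=0$ for $y\ge x$. Thus $K(x,0)=1$ for $x>0$. For an interval $I\subset(0,\pi)$ write $\sigma(I)=\int_Ia^{-1}$ and $\tau(I)=\int_Ia^{-1/2}$. Let $V_I$ be the integral operator in $L^2(I)$ with kernel $K$, and let $V=V_{(0,\pi)}$. Since $0\le K\le\min\{1,\sigma(I)\}$ on $I\times I$,
\begin{equation}\label{norm}
\|V_I\|\le|I|\min\{1,\sigma(I)\}.
\end{equation}
If $\alpha$ is the left end of $I$, then $u=V_IF$ is continuous on $\overline I$, vanishes at $\alpha$, and satisfies
\[
au'(x)=\int_\alpha^xe^{\sigma(y)-\sigma(x)}F(y)\,dy,\qquad au'(x)+u(x)=\int_\alpha^xF(y)\,dy .
\]
Hence $\ell u=F$, and $V$ is injective. So is $V^*$, because $a(V^*F)'(y)=-e^{\sigma(y)}\int_y^\pi e^{-\sigma}F$. We will also use the divergence form
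\begin{equation}\label{div}
e^\sigma\ell u=(e^\sigma au')'\qquad\text{on }(0,\pi).
\end{equation}

For $F$ defined on $(-\pi,\pi)$ put $F_\pm(x)=F(\pm x)$, $0<x<\pi$. Reflection changes the sign of $\ell$. Let $\D$ be the space of functions $u$ such that
\[
u_\pm=k\pm VF_\pm\qquad\text{for some }k\in\C\text{ and }F\in L^2(-\pi,\pi).
\]
Such a $u$ is continuous on $[-\pi,\pi]$, with $u(0)=k$ and $\ell u=F$. It follows at once that $(\ell,\D)$ is closed and that
\begin{equation}\label{sup}
\|u\|_\infty\le C(\|u\|+\|\ell u\|)\qquad(u\in\D).
\end{equation}
We define $L$ as the restriction of $\ell$ to $\dom L=\{u\in\D:u(\pi)=u(-\pi)\}$. Under the hypotheses of \cite{BMR} or \cite{BM} this is the operator studied there. See \cite[Section~2]{BMR} and \cite[Section~3]{BM}, from which we take the above description of the domain.

The iterated kernels $K^{(j)}$ of $K$ are positive and continuous on $\{y<x\}$, bounded by $\pi^{j-1}/(j-1)!$, non-decreasing in $x$ and non-increasing in $y$. Hence $R_z=(I-zV)^{-1}V$ has the kernel
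\[
K_z(x,y)=\sum_{j\ge1}z^{j-1}K^{(j)}(x,y),
\]
which is entire in $z$ and has the same monotonicity for $z>0$. Moreover
\begin{equation}\label{volt}
K_z(x,y)-K(x,y)=z\int_y^xK(x,t)K_z(t,y)\,dt=z\int_y^xK_z(x,t)K(t,y)\,dt .
\end{equation}
For $y>0$, $K_z(\cdot,y)$ is the solution of $\ell u=zu$ on $(y,\pi)$ with $u(y)=0$ and $au'(y)=1$. For $x>0$ put $\phi(x;z)=K_z(x,0)$ and $\phi(-x;z)=\phi(x;-z)$, and put $\phi(0;z)=1$. Then $\phi(\cdot;z)\in\D$ and $\ell\phi=z\phi$. Let
\[
\Phi(z)=\phi(\pi;z),\qquad D(z)=\Phi(z)-\Phi(-z).
\]
The Taylor coefficients of $\Phi$ are positive, so $D\not\equiv0$. For $F\in L^2(0,\pi)$ let
\[
M_F(z)=\int_0^\pi K_z(\pi,y)F(y)\,dy,\qquad N_F(z)=\int_0^\pi\phi(x;z)F(x)\,dx .
\]

\begin{lem}\label{formula}
The solutions $u\in\D$ of $(\ell-z)u=F$ are
\begin{equation}\label{sol}
u_\pm=k\,\phi(\cdot;\pm z)\pm R_{\pm z}F_\pm,\qquad k\in\C .
\end{equation}
The spectrum of $L$ is the zero set of $D$. If $D(z)\neq0$, then $(L-z)^{-1}F$ is given by \eqref{sol} with
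\begin{equation}\label{k}
k=-\frac{\Lambda_zF}{D(z)},\qquad \Lambda_zF=M_{F_+}(z)+M_{F_-}(-z).
\end{equation}
\end{lem}

\begin{proof}
The equation means $u_\pm=k\pm V(F_\pm+zu_\pm)$, which is equivalent to \eqref{sol}. Then $u(\pi)-u(-\pi)=kD(z)+\Lambda_zF$. If $D(z)=0$, then $\phi(\cdot;z)$ is an eigenfunction.
\end{proof}

The following maximum principle controls the half of the interval on which solutions grow faster.

\begin{lem}\label{maxp}
Let $\re z\ge0$, $F\in L^2(0,\pi)$ and $u=k\phi(\cdot;z)+R_zF$ on $[0,\pi]$. Then
\[
\|u\|_\infty\le|u(\pi)|+2\|F\|_{L^1}.
\]
Consequently $|\Phi(z)|\ge1$ and, for $0<x,y<\pi$,
\begin{equation}\label{green}
\Big|K_z(x,y)-\frac{\phi(x;z)K_z(\pi,y)}{\Phi(z)}\Big|\le2 .
\end{equation}
\end{lem}

\begin{proof}
Let $h=2\|u\|_\infty|F|$. We have
\[
\ell(|u|^2)=2\re\big(\overline u\,(zu+F)\big)+2a|u'|^2\ge-h .
\]
So $Q=|u|^2+Vh$ satisfies $\ell Q\ge0$, and $e^\sigma aQ'\to0$ at $0$. By \eqref{div}, $Q$ is non-decreasing. Hence $\|u\|_\infty^2\le Q(\pi)\le|u(\pi)|^2+2\|u\|_\infty\|F\|_{L^1}$, which gives the first claim. The choice $F=0$, $k=1$ gives $|\Phi(z)|\ge1$. Choosing $k$ so that $u(\pi)=0$ shows that the continuous kernel in \eqref{green} has norm at most $2$ from $L^1$ to $L^\infty$.
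\end{proof}

\section{Singular values of the resolvent of $L$}

For a compact operator $A$ let $n(\mu;A)$ be the number of singular values greater than $1/\mu$. It is the largest dimension of a subspace on which $\|F\|<\mu\|AF\|$ for $F\ne0$. A perturbation of rank $r$ changes it by at most $r$, and
\begin{equation}\label{layer}
\sum_ns_n(A)^p=p\int_0^\infty n(\mu;A)\,\mu^{-p-1}\,d\mu .
\end{equation}
As $V_I$ is a compression of $V$, we have $n(\mu;V_I)\le n(\mu;V)$.

\begin{lem}\label{reduce}
If $z\notin\spec L$ and $\mu>|z|$, then
\[
2n(\mu-|z|;V)-1\le n(\mu;(L-z)^{-1})\le2n(\mu+|z|;V)+1 .
\]
\end{lem}

\begin{proof}
The middle term is the largest dimension of a subspace of $\dom L$ on which $\|(\ell-z)u\|<\mu\|u\|$ for $u\neq0$. Likewise $2n(\mu;V)$ is the largest dimension of a subspace of $\{u\in\D:u(0)=0\}$ on which $\|\ell u\|<\mu\|u\|$. Both ambient spaces have codimension one in $\D$.
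\end{proof}

We treat the singular end points by a partition adapted to $\mu$, in the manner of Birman and Solomyak \cite{BS} and of Edmunds, Evans and Harris \cite{EEH}. Let $m(t)=\min\{t,t^{1/2}\}$.

\begin{lem}\label{partition}
If an interval $I\subset(0,\pi)$ is cut into subintervals $I_1,\dots,I_r$, then
\begin{equation}\label{decouple}
\Big|n(\mu;V_I)-\sum_{j=1}^rn(\mu;V_{I_j})\Big|\le2(r-1).
\end{equation}
Moreover
\begin{equation}\label{tail}
n(\mu;V_I)\le8\sum_{k\in\Z}m\big(\mu|I\cap J_k|\big).
\end{equation}
\end{lem}

\begin{proof}
For $y\in I_j$ and $x$ to the right of $I_j$, the kernel $1-e^{-\sigma(x)}e^{\sigma(y)}$ has rank at most two. So $V_I-\bigoplus_jV_{I_j}$ has rank at most $2(r-1)$, which gives \eqref{decouple}.

Put $t_k=\mu|I\cap J_k|$ and call $I\cap J_k$ long if $t_k\ge1$. Suppose there are $b$ long intervals. The rest of $I$ consists of at most $b+1$ intervals. It can be cut into at most $b+1+\sum_{t_k<1}t_k$ pieces of length at most $1/\mu$.

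For a long interval let $q=\lceil t_k^{1/2}\rceil$. Divide it into $q$ parts of equal length, and also into $q$ parts of equal $\sigma$-measure. The common refinement has at most $2q-1\le3t_k^{1/2}$ pieces. Since $\sigma(J_k)\le1$, each piece $I'$ satisfies $|I'|\sigma(I')\le|I\cap J_k|q^{-2}\le1/\mu$.

Altogether we have $r\le1+4\sum_km(t_k)$ pieces. By \eqref{norm}, $n(\mu;V_{I'})=0$ for each of them, so \eqref{tail} follows from \eqref{decouple}.
\end{proof}

In the interior we trap $V_I$ between two self-adjoint problems. The idea of comparing singular values with the eigenvalues of a real part goes back to Fan and Hoffman \cite{FH}. We apply it once to $\ell$ and once to its inverse. For $\overline I\subset(0,\pi)$ let $\nu_q(\mu;I)$ be the number of Dirichlet eigenvalues of $-(au')'+qu$ on $I$ which are less than $\mu$.

\begin{lem}\label{sandwich}
If $\overline I=[\alpha,\beta]\subset(0,\pi)$, then
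\[
\nu_{1/a}(\mu;I)-1\le n(\mu;V_I)\le\nu_0(\mu;I)+1 .
\]
\end{lem}

\begin{proof}
Take a subspace of dimension $n(\mu;V_I)$ on which $u=V_IF$ satisfies $\|F\|<\mu\|u\|$. Impose $u(\beta)=0$, which lowers the dimension by at most one. Since also $u(\alpha)=0$, integration by parts gives, for $F\ne0$,
\[
\int_Ia|u'|^2=-\re\langle F,u\rangle<\mu\|u\|^2 .
\]
The upper bound follows from the min-max principle.

Let $G$ be the operator in $L^2(I)$ with kernel $\frac12e^{-|\sigma(x)-\sigma(y)|}$. From the form of $K$,
\[
-\re\langle V_IF,F\rangle=\langle GF,F\rangle-\tfrac12|\langle F,1\rangle|^2 .
\]
Differentiation shows that $v=GF$ solves $-(av')'+v/a=F$, with $av'=v$ at $\alpha$ and $av'=-v$ at $\beta$. The quadratic form of this Robin problem is positive and extends the Dirichlet form. Thus $G$ has at least $\nu_{1/a}(\mu;I)$ eigenvalues greater than $1/\mu$. If $F\neq0$ lies in the span of the corresponding eigenfunctions and $F\perp1$, then $\|V_IF\|\,\|F\|\ge\langle GF,F\rangle>\|F\|^2/\mu$. This gives the lower bound.
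\end{proof}

We recall the Weyl law for regular problems \cite{AM}. Suppose that $1/p$, $q$ and $w$ are real and integrable on a bounded interval $I$, with $p,w>0$ a.e. Then the number of Dirichlet eigenvalues below $\mu$ of $-(pu')'+qu=\mu wu$ is asymptotic to $\pi^{-1}\mu^{1/2}\int_I(w/p)^{1/2}$. Together with Lemma~\ref{sandwich} this yields
\begin{equation}\label{weylI}
n(\mu;V_I)\sim\frac{\tau(I)}{\pi}\,\mu^{1/2}\qquad(\mu\to\infty)
\end{equation}
whenever $\overline I\subset(0,\pi)$.

\begin{thm}\label{main}
Let $z\notin\spec L$ and let $s_1\ge s_2\ge\dots$ be the singular values of $(L-z)^{-1}$.
\begin{itemize}
\item[(a)] We always have $\liminf n^2s_n\ge(2\tau/\pi)^2$. If \eqref{W} holds, then $\tau<\infty$ and
\[
\lim_{n\to\infty}n^2s_n=\Big(\frac{2\tau}{\pi}\Big)^2 .
\]
\item[(b)] The resolvent lies in $\sch_p$ for every $p>1$ and for no $p\le1/2$. For $1/2<p<1$ it lies in $\sch_p$ if and only if $\sum d_k^p<\infty$. It lies in $\sch_1$ if and only if $\sum d_k|\log d_k|<\infty$.
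\item[(c)] If $f(x)=x(\pi-x)b(x)$ on $[0,\pi]$, with $b$ positive and absolutely continuous on $[0,\pi]$, then
\[
n(\mu;(L-z)^{-1})=\frac{2\tau}{\pi}\mu^{1/2}+O(1),\qquad s_n=\Big(\frac{2\tau}{\pi n}\Big)^2+O(n^{-3}).
\]
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{reduce} it is enough to study $n(\mu;V)$.

(a) Exhausting $(0,\pi)$ in \eqref{weylI} gives $\liminf\mu^{-1/2}n(\mu;V)\ge\tau/\pi$. Assume \eqref{W}. By the Cauchy-Schwarz inequality $\tau(J_k)\le d_k^{1/2}$, so $\tau<\infty$. By \eqref{tail} and dominated convergence,
\[
\sup_\mu\mu^{-1/2}n(\mu;V_{I'})\le8\sum_k|I'\cap J_k|^{1/2}\to0\qquad\text{as }|I'|\to0 .
\]
Cut off two short end intervals and use \eqref{decouple}. It follows that \emph{under \eqref{W}, formula \eqref{weylI} holds for every interval $I\subset(0,\pi)$}. The case $I=(0,\pi)$ completes the proof of (a).

(b) Part (a) excludes $p\le1/2$. By \eqref{norm}, $n(\mu;V)=0$ for $\mu\le1/\pi$. By \eqref{tail}, $n(\mu;V)\le8\sum m(\mu d_k)\le8\pi\mu$, which settles $p>1$. Sufficiency in the other cases follows from \eqref{layer} and
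\begin{gather*}
\int_0^\infty m(\mu d)\,\mu^{-p-1}\,d\mu=C_p\,d^p\qquad(1/2<p<1),\\
\int_{1/\pi}^\infty m(\mu d)\,\mu^{-2}\,d\mu=d\log(\pi/d)+2d\qquad(0<d\le\pi).
\end{gather*}

For necessity when $p<1$, let $\theta$ be the trapezoidal function which equals $1$ on $[0,1]$ and vanishes outside $(-1,2)$. All but at most two of the non-empty cells satisfy $k+2<\sigma(\pi)$. For these, $v_k=\theta(\sigma-k)$ has compact support in $(0,\pi)$, and
\[
\int_0^\pi\Big(a|v_k'|^2+\frac{v_k^2}{a}\Big)=\int_\R(\theta'^2+\theta^2)<4,\qquad\int_0^\pi v_k^2\ge d_k .
\]
The supports do not overlap when $k$ stays in one residue class modulo $3$. Hence Lemma~\ref{sandwich}, on a sufficiently large $I$, gives
\[
\#\{k:d_k\ge4/\mu\}\le3n(\mu;V)+5 .
\]
Integrating against $\mu^{-p-1}$ over $\mu\ge4/\pi$ shows that $V\in\sch_p$ implies $\sum d_k^p<\infty$.

Now suppose that $V\in\sch_1$. The functions $e_j(x)=e^{ijx}$ on $(0,\pi)$ are restrictions of an orthogonal system on $(-\pi,\pi)$, so $\sum_j|\langle Ve_j,e_j\rangle|\le2\pi\|V\|_1$. Therefore, for $0<r<1$,
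\[
\iint K(x,y)\sum_{j\ge1}r^j\sin j(x-y)\,dx\,dy\le2\pi\|V\|_1 .
\]
For $0<x-y<\pi$ the sum is positive, and it tends to $\frac12\cot\frac{x-y}2$ as $r\to1$. By Fatou's lemma, $\iint K(x,y)(x-y)^{-1}dx\,dy<\infty$. If $k\le-2$, $y\in J_k$ and $x$ lies to the right of $J_{k+1}$, then $K(x,y)\ge1-e^{-1}$. The integral of $(x-y)^{-1}$ over this set is at least
\[
d_k\log\frac{\pi/2}{d_k+d_{k+1}}\ge d_k\log\frac1{d_k}-d_{k+1}.
\]
So $\sum_{k<0}d_k|\log d_k|<\infty$. For $k>0$ exchange the roles of $x$ and $y$.

(c) Let $I=(1/\mu,\pi-1/\mu)$. By \eqref{norm} and \eqref{decouple}, $n(\mu;V)=n(\mu;V_I)+O(1)$. Also $\mu^{1/2}(\tau-\tau(I))=O(1)$. By Lemma~\ref{sandwich} it suffices to show that $\pi\nu_q(\mu;I)=\mu^{1/2}\tau(I)+O(1)$ for $q=0$ and $q=1/a$.

For a real solution of $-(au')'+qu=\mu u$, define the Pr\"ufer angle by $\tan\vartheta=\sqrt{\mu a}\,u/(au')$. By Sturm's oscillation theorem, $\pi\nu_q(\mu;I)=\int_I\vartheta'+O(1)$. We have
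\[
\vartheta'=\sqrt{\mu/a}+E,\qquad E=\frac14\Big(\gamma+\frac{b'}b\Big)\sin2\vartheta-\frac{q}{\sqrt{\mu a}}\sin^2\vartheta,\qquad\gamma=\frac1x-\frac1{\pi-x}.
\]
Let $\rho=\min\{x,\pi-x\}$, so that $\mu\rho\ge1$ on $I$. Then $q/\sqrt{\mu a}\le C\mu^{-1/2}\rho^{-3/2}$, which has bounded integral over $I$. So has $|b'/b|$. Moreover $|E|\le C(\rho^{-1}+|b'|)$.

It remains to bound $\int_I\gamma\sin2\vartheta$. The function $h=\gamma\sqrt{a/\mu}$ satisfies
\[
|h|\le C(\mu\rho)^{-1/2},\qquad|h'|+|hE|\le C(\mu\rho)^{-1/2}(\rho^{-1}+|b'|).
\]
Thus $\sup_I|h|+\int_I(|h'|+|hE|)=O(1)$. Integrating by parts,
\[
\int_I\gamma\sin2\vartheta=-\frac12\int_Ih\,(\cos2\vartheta)'-\int_IhE\sin2\vartheta=O(1).\qedhere
\]
\end{proof}

The remainder $O(1)$ in (c) cannot be replaced by $o(1)$, as the counting function takes integer values. The conditions on $(d_k)$ are easily checked in practice.

\begin{cor}\label{cor}
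\begin{itemize}
\item[(a)] If $f(x)\ge c\min\{x,\pi-x\}$ on $(0,\pi)$ for some $c>0$, then \eqref{W} holds, and the resolvent lies in $\sch_p$ if and only if $p>1/2$.
\item[(b)] Let $f$ be Lipschitz. Then $n^2s_n\to(2\tau/\pi)^2$, whether $\tau$ is finite or not. For $1/2<p<1$ the resolvent lies in $\sch_p$ if and only if $|f|^{p-1}\in L^1$. It lies in $\sch_1$ if and only if $\log|f|\in L^1$.
\end{itemize}
\end{cor}

\begin{proof}
In case (a), $|\sigma(x)|\le C\log\big(\pi/(2\min\{x,\pi-x\})\big)$, so $d_k$ decays geometrically. In case (b), $d(\log a)/d\sigma=a'$ is bounded and $d_k=\int_{J_k}a\,d\sigma$. Hence $a$ is comparable to $d_k$ on every cell with $\sigma(J_k)=1$, uniformly in $k$. There is at most one other non-empty cell, and $a$ is bounded away from zero on it. So $\sum d_k^p$ and $\int_0^\pi a^{p-1}$ converge together, as do $\sum d_k|\log d_k|$ and $\int_0^\pi|\log a|$. In particular, \eqref{W} is equivalent to $\tau<\infty$.
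\end{proof}

Part (a) covers the coefficients of \cite{BMR} and \cite{BM}. For $f(x)=\sin x$ we get
\[
s_n=\frac{2\,\Gamma(1/4)^4}{\pi^3\varepsilon n^2}+O(n^{-3}).
\]
For $f(x)=\operatorname{sgn}(x)|\sin x|^\gamma$ with $\gamma\ge1$, the resolvent lies in $\sch_p$ if and only if $p>\max\{1/2,1-1/\gamma\}$.

\section{Growth of the resolvent of $L$}

\emph{From now on we assume \eqref{W}.} Square roots are principal, and $\tau(y,x)=\int_y^xa^{-1/2}$. We abbreviate $\exp(o(|z|^{1/2}))$ to $e^{o}$.

\begin{lem}\label{growth}
For $0\le y<x\le\pi$ there are numbers $\mu_j=\mu_j(y,x)>0$ such that
\[
U(z):=\frac{K_z(x,y)}{K(x,y)}=\prod_{j\ge1}\Big(1+\frac z{\mu_j}\Big).
\]
Let $\delta>0$. As $z\to\infty$, uniformly in $x$, $y$ and $\arg z$,
\begin{align}
\log U(z)&=\tau(y,x)\sqrt z+o(|z|^{1/2})&&\text{for }|\arg z|\le\pi-\delta,\label{asym}\\
|K_z(x,y)|&\le e^{\tau(y,x)\re\sqrt z}\,e^{o}&&\text{for all }\arg z.\label{upper}
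\end{align}
\end{lem}

\begin{proof}
Let $I=(y,x)$ and $r=|z|$. If the counting function $\nu$ of a sequence of positive numbers $t_j$ satisfies $\nu(\mu)\sim\kappa\mu^{1/2}/\pi$, then
\begin{equation}\label{abel}
\sum_j\log\Big(1+\frac r{t_j}\Big)=\int_0^\infty\frac{r\,\nu(\mu)\,d\mu}{\mu(\mu+r)}\sim\kappa r^{1/2}.
\end{equation}
The operator $V_I$ is of trace class and has no non-zero eigenvalues. For such operators $\|(1-zV_I)^{-1}\|\le\prod_j(1+rs_j(V_I))$, see \cite[Theorem~V.5.1]{GK}. By \eqref{volt}, $|K_z(x,y)|\le1+\pi r\|(1-zV_I)^{-1}\|$. Thus \eqref{weylI} and \eqref{abel} give
\[
\log|K_z(x,y)|\le(\tau(I)+o(1))\,r^{1/2}.
\]
In particular $U$ has order at most $1/2$.

Suppose that $\overline I\subset(0,\pi)$. By \eqref{div}, $U(-\mu)=0$ exactly when $\mu$ is a Dirichlet eigenvalue of $-(e^\sigma au')'=\mu e^\sigma u$ on $I$. So all the zeros of $U$ are negative. By Hurwitz's theorem this remains true if $y=0$ or $x=\pi$, and Hadamard's theorem gives the product. For $\overline I\subset(0,\pi)$, the regular Weyl law and \eqref{abel} now yield $\liminf r^{-1/2}\log K_r(x,y)\ge\tau(I)$. This extends to all $I$ by the monotonicity of $K_r$.

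Hence $r^{-1/2}\log^+K_r(x,y)$ converges pointwise on $[0,\pi]^2$ to the continuous function $\max\{\tau(y,x),0\}$. These functions are monotone in each variable, so the convergence is uniform. By \eqref{volt} and monotonicity,
\[
\max\{1,K_r(x,y)\}\le U(r)\le1+\pi rK_r(x,y).
\]
This proves \eqref{asym} on the positive axis, uniformly in $x$ and $y$.

For $|\arg z|\le\pi-\delta$ we have $|\log(1+z/\mu)|\le C_\delta\log(1+|z|/\mu)$. So the holomorphic functions
\[
\zeta\mapsto r^{-1/2}\log U(r\zeta)-\tau(y,x)\sqrt\zeta
\]
are locally bounded in $\C\setminus(-\infty,0]$, uniformly in $x$, $y$ and large $r$. Along any sequence $(r_n,x_n,y_n)$ with $r_n\to\infty$ they tend to zero for $\zeta>0$. By Vitali's theorem they tend to zero locally uniformly, which is \eqref{asym}.

Finally, $K\le1$ and $|U(re^{i\theta})|$ decreases in $|\theta|\in[0,\pi]$. Since $\delta$ is arbitrary, \eqref{upper} follows.
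\end{proof}

In particular $\Phi(z)=\prod(1+z/\mu_j)$ with $\mu_j=\mu_j(0,\pi)$. By Cauchy's estimate,
\begin{equation}\label{logder}
\frac{\Phi'(z)}{\Phi(z)}\sim\frac{\tau}{2\sqrt z}\qquad(z\to\infty,\ |\arg z|\le\pi-\delta).
\end{equation}
The next lemma repeats the phase argument of \cite{BLM} and \cite[Theorem~11]{BMR}, and adds the asymptotics. For the sine, eigenvalue asymptotics are found in \cite{CV,W2}.

\begin{lem}\label{eigen}
The spectrum of $L$ consists of algebraically simple eigenvalues $i\lambda_n$, $n\in\Z$. The $\lambda_n$ are real and strictly increasing, $\lambda_{-n}=-\lambda_n$, and
\[
\lambda_n\sim\frac{2\pi^2n^2}{\tau^2},\qquad\lambda_{n+1}-\lambda_n\sim\frac{4\pi^2n}{\tau^2}\qquad(n\to\infty).
\]
With $\phi_n=\phi(\cdot;i\lambda_n)$, the spectral projections are
\begin{equation}\label{proj}
P_nF=\frac{\Lambda_{i\lambda_n}F}{D'(i\lambda_n)}\,\phi_n .
\end{equation}
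\end{lem}

\begin{proof}
The product shows that $|\Phi(-z)|<|\Phi(z)|$ for $\re z>0$, so the zeros of the odd function $D$ are imaginary. For real $\lambda$,
\[
D(i\lambda)=2i|\Phi(i\lambda)|\sin\Theta(\lambda),\qquad\Theta(\lambda)=\sum_j\arctan(\lambda/\mu_j).
\]
Here $\Theta$ is odd and $\Theta'>0$. By \eqref{asym} and \eqref{logder}, $\Theta(\lambda)\sim\tau\sqrt{\lambda/2}$ and $\Theta'(\lambda)\sim\tau/(2\sqrt{2\lambda})$ as $\lambda\to+\infty$. So the zeros of $D$ are simple, they are given by $\Theta(\lambda_n)=\pi n$, and the asymptotics follow. Taking residues in Lemma~\ref{formula} gives \eqref{proj}, which has rank one.
\end{proof}

\begin{thm}\label{resolvent}
As $z\to\infty$, uniformly in $\C\setminus\spec L$,
\[
\log\|(L-z)^{-1}\|=\tau\sqrt{\frac{|z|-|\re z|}2}+\log^+\frac1{\dist(z,\spec L)}+o(|z|^{1/2}).
\]
\end{thm}

\begin{proof}
Reflection maps $L$ to $-L$, and complex conjugation commutes with $L$. So we may assume that $\re z\ge0$ and $\im z\ge0$. Put
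\[
\alpha=\re\sqrt z,\qquad\beta=\re\sqrt{-z}=\sqrt{\frac{|z|-\re z}2}\le\alpha,\qquad \Delta=\Big|1-\frac{\Phi(-z)}{\Phi(z)}\Big|\le2 .
\]
By \eqref{asym}, $|D(z)|=\Delta\,e^{\tau\alpha}e^{o}$. We first show that
\begin{equation}\label{claim}
\|(L-z)^{-1}\|=\Delta^{-1}e^{\tau\beta}e^{o}.
\end{equation}

Let $u=(L-z)^{-1}F$ with $\|F\|=1$. By \eqref{k} and \eqref{upper}, $|k|\le\Delta^{-1}e^{o}$. Then \eqref{sol} and \eqref{upper} give $\|u_-\|_\infty\le\Delta^{-1}e^{\tau\beta}e^{o}$. Since $u_+(\pi)=u_-(\pi)$, Lemma~\ref{maxp} gives the same bound for $u_+$. This is the upper bound in \eqref{claim}.

If $F_+=0$, then $u_+=-\phi(\cdot;z)M_{F_-}(-z)/D(z)$. Hence, with norms in $L^2(0,\pi)$,
\[
\|(L-z)^{-1}\|\ge\frac{\|\phi(\cdot;z)\|\,\|K_{-z}(\pi,\cdot)\|}{|D(z)|}.
\]
Using \eqref{asym} for $x$ near $\pi$, we get $\|\phi(\cdot;z)\|\ge e^{\tau\alpha}e^{o}$. If $\arg z\ge\delta$, then \eqref{asym} for $y$ near $0$ gives $\|K_{-z}(\pi,\cdot)\|\ge e^{\tau\beta}e^{o}$. If $\arg z<\delta$, then $\beta\le\delta|z|^{1/2}$. In that case we use $K(\pi,\cdot)=(1+zV^*)K_{-z}(\pi,\cdot)$, from \eqref{volt}, to get $\|K_{-z}(\pi,\cdot)\|\ge c/(1+|z|)$. As $\delta$ is arbitrary, \eqref{claim} follows.

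Let $\rho=\dist(z,\spec L)$. It remains to prove that $-\log\Delta=\log^+(1/\rho)+O(\log|z|)$. If $\re z\ge1$, then $\rho\ge1$ and
\[
2\ge\Delta\ge1-\Big|\frac{\mu_1-z}{\mu_1+z}\Big|\ge\frac{2\mu_1\re z}{|\mu_1+z|^2},
\]
which suffices. If $\re z<1$, let $i\lambda_n$ be an eigenvalue nearest to $z$. By Lemma~\ref{eigen}, $\rho\le(2+o(1))\pi^2n/\tau^2$. The function $\omega(\zeta)=\log\Phi(\zeta)-\log\Phi(-\zeta)$ equals $2\pi in$ at $i\lambda_n$. By \eqref{logder}, $\omega'=(1+o(1))\tau^2/(2\pi n)$ on the segment from $i\lambda_n$ to $z$. So
\[
|\omega(z)-2\pi in|=(1+o(1))\frac{\tau^2\rho}{2\pi n}\le\pi+o(1).
\]
Hence $\Delta=|1-e^{-\omega(z)}|$ is comparable to $\rho/n$. Since $\rho=O(n)$ and $n=O(|z|^{1/2})$, this completes the proof.
\end{proof}

\section{Completeness and basis properties of the eigenfunctions}

We use two standard consequences of the Phragm\'en-Lindel\"of principle \cite[Lectures 6 and 8]{Lev}. First, an entire function of order less than one which is bounded on a line is constant. Second, let $H\not\equiv0$ be entire with $\log|H(z)|\le C(1+|z|^{1/2})$. Then its indicator $\limsup_{r\to\infty}r^{-1/2}\log|H(re^{i\theta})|$ is continuous in $\theta$. If it is non-positive at two angles less than $2\pi$ apart, then it is non-positive between them. By \eqref{upper}, $M_F$ and $N_F$ satisfy this growth condition.

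The proof of the following lemma is in the spirit of Bennewitz's proof of the local Borg-Marchenko theorem \cite{Ben}.

\begin{lem}\label{PW}
Let $F\in L^2(0,\pi)$. If $|M_F(z)|\le e^{o}$ on the imaginary axis, or if $|N_F(z)|\le e^{o}$ there, then $F=0$.
\end{lem}

\begin{proof}
In the first case fix $x\in(0,\pi)$. For imaginary $z$, \eqref{green} gives
\[
|R_zF(x)|\le2\|F\|_{L^1}+\Big|\frac{\phi(x;z)}{\Phi(z)}\Big|\,|M_F(z)| .
\]
By \eqref{asym} the quotient is $e^{-\tau(x,\pi)\sqrt{|z|/2}}e^{o}$, so the right side is bounded. As $R_zF(x)$ is entire of order at most $1/2$, it is constant in $z$. Its derivative at $z=0$ is $V^2F(x)$. So $V^2F=0$, and $F=0$.

In the second case fix $y\in(0,\pi)$. By \eqref{green},
\[
\Big|\int_0^\pi K_z(x,y)F(x)\,dx\Big|\le2\|F\|_{L^1}+\Big|\frac{K_z(\pi,y)}{\Phi(z)}\Big|\,|N_F(z)| .
\]
The same argument gives $(V^*)^2F=0$, and again $F=0$.
\end{proof}

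\begin{thm}\label{basis}
The eigenfunctions $\phi_n$ are complete in $L^2(-\pi,\pi)$, and $P_nF=0$ for all $n$ only if $F=0$. Moreover
\[
\lim_{|n|\to\infty}\frac{\log\|P_n\|}{|n|}=\pi .
\]
In particular the eigenfunctions do not form a Schauder basis in any order.
\end{thm}

\begin{proof}
Suppose that $P_nF=0$ for all $n$. By \eqref{proj}, the function
\[
H(z)=M_{F_+}(z)+M_{F_-}(-z)
\]
vanishes at all the zeros of $D$, and these are simple. So $H/D$ is entire, of order at most $1/2$. For $r>0$ we have $|K_{\pm r}(\pi,y)|\le K_r(\pi,y)\le\Phi(r)$. By Lemma~\ref{growth}, $K_r(\pi,y)/\Phi(r)\to0$ for each $y>0$, and $|D(\pm r)|\sim\Phi(r)$. By dominated convergence, $H/D$ tends to zero at both ends of the real axis. Therefore $H\equiv0$, that is,
\[
M_{F_+}(z)=-M_{F_-}(-z).
\]
By \eqref{upper}, both $M_{F_+}$ and $M_{F_-}$ are bounded by $e^{o}$ on the negative axis. The last identity gives the same bound on the positive axis, and then the property of the indicator gives it on the imaginary axis. By Lemma~\ref{PW}, $F=0$.

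Now suppose that $\int_{-\pi}^\pi\phi_nF=0$ for all $n$. Then $H(z)=N_{F_+}(z)+N_{F_-}(-z)$ vanishes at the zeros of $D$. We have $|\phi(x;\pm r)|\le\phi(x;r)\le\Phi(r)$ and $\phi(x;r)/\Phi(r)\to0$ for $0<x<\pi$. So the same argument gives $F=0$, and the $\phi_n$ are complete.

The poles of the resolvent are simple, so $\|P_n\|=\lim_{z\to i\lambda_n}|z-i\lambda_n|\,\|(L-z)^{-1}\|$. Theorem~\ref{resolvent} and Lemma~\ref{eigen} give
\[
\log\|P_n\|=\tau\sqrt{|\lambda_n|/2}+o(|n|)=\pi|n|+o(|n|).
\]
If the $\phi_n$ formed a Schauder basis, the $P_n$ would be its coordinate projections, and those are uniformly bounded.
\end{proof}

\section{The evolution problem}

Write $\mathcal H=L^2(-\pi,\pi)$ and let $g\in\mathcal H$. We call $u\in L^2(0,T;\mathcal H)$ a \emph{solution} of \eqref{evol} if, for almost every $t\in(0,T)$,
\begin{equation}\label{mild}
w(t):=\int_0^tu(s)\,ds\in\dom L\qquad\text{and}\qquad u(t)+Lw(t)=g .
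\end{equation}
This is the usual notion of mild solution, with continuity in time not required.

We use Haraux's form of Ingham's inequality \cite{Har}. If a real sequence $(\lambda_n)_{n\in\Z}$ is strictly increasing and $\lambda_{n+1}-\lambda_n\to\infty$ as $|n|\to\infty$, then $(e^{-i\lambda_nt})$ is a Riesz sequence in $L^2$ of every bounded interval. Lemma~\ref{eigen} verifies the hypothesis. Expanding in an orthonormal basis of $\mathcal H$, we see that the resulting inequalities also hold for $\mathcal H$-valued coefficients.

\begin{thm}\label{cauchy}
Let $T>0$. Problem \eqref{evol} has a solution if and only if
\begin{equation}\label{cond}
\sum_{n\in\Z}\|P_ng\|^2<\infty .
\end{equation}
The solution is then unique and is given by
\begin{equation}\label{series}
u(t)=\sum_{n\in\Z}e^{-i\lambda_nt}P_ng .
\end{equation}
This series converges in $L^2_\loc(\R;\mathcal H)$, and its sum satisfies \eqref{mild} for almost every $t\in\R$.
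\end{thm}

\begin{proof}
Let $u$ be a solution. Applying $P_m$ to \eqref{mild} gives $P_mu(t)+i\lambda_m\int_0^tP_mu=P_mg$, so
\begin{equation}\label{modes}
P_mu(t)=e^{-i\lambda_mt}P_mg\qquad\text{for almost every }t.
\end{equation}
By Theorem~\ref{basis} this determines $u$. Choose a Riesz sequence $(\theta_n)$ in $L^2(0,T)$ with $\int_0^T\theta_n(t)e^{-i\lambda_mt}\,dt=\delta_{nm}$, and put $v_n=\int_0^T\theta_nu\,dt$. By \eqref{modes}, $P_m(v_n-P_ng)=0$ for all $m$. Hence $v_n=P_ng$, again by Theorem~\ref{basis}. Bessel's inequality for $(\theta_n)$ now gives
\[
\sum_n\|P_ng\|^2\le C_T\int_0^T\|u(t)\|^2\,dt<\infty .
\]

Conversely, assume \eqref{cond}. Then \eqref{series} converges in $L^2_\loc(\R;\mathcal H)$, and its sum satisfies \eqref{modes}. For almost every $t$ it follows that $P_m(g-u(t))=i\lambda_mP_mw(t)$ for all $m$. So every $P_m$ annihilates
\[
w(t)-(L-1)^{-1}\big(g-u(t)-w(t)\big).
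\]
By Theorem~\ref{basis} this vector is zero, which is \eqref{mild}.
\end{proof}

Condition \eqref{cond} does not involve $T$, so a solution on any time interval continues for all positive and negative times. By Theorem~\ref{basis} and the uniform boundedness principle, the set of admissible data is dense but meagre in $\mathcal H$.

We finish with the question raised in \cite{BMR}. Solutions are defined differently there. They are functions $u\in C([0,T);\mathcal H)$ with $u(0)=g$ and $u(t)\in\dom L$ for $0<t<T$. It is required that $\partial_tu$, $u'$ and $u''$ be locally square integrable on $(0,T)\times\{0<|x|<\pi\}$, and that the equation hold almost everywhere. We cover both definitions.

\begin{thm}\label{support}
Let $g\in\mathcal H$ vanish on $(0,\pi)$. If \eqref{evol} has a solution for some $T>0$, then $g=0$. When $f$ and $\varepsilon$ satisfy the hypotheses of \cite{BMR}, the same is true for solutions in the sense of that paper.
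\end{thm}

\begin{proof}
We will not need the boundary condition, but only that
\begin{equation}\label{weak}
w(t)\in\D\quad\text{and}\quad\ell w(t)=g-u(t)\qquad\text{for almost every }t\in(0,T).
\end{equation}
Decreasing $T$, we may assume that this holds at $t=T$. For $\re z\le0$ let
\[
v=\int_0^Te^{zt}u(t)\,dt=e^{zT}w(T)-z\int_0^Te^{zt}w(t)\,dt .
\]
As $(\ell,\D)$ is closed, $v\in\D$ and $(\ell-z)v=F$, where $F=g-e^{zT}u(T)$. Since $\|v\|\le C$, \eqref{sup} gives $|v(\pm\pi)|\le C(1+|z|)$. By \eqref{sol}, for some $k=k(z)$,
\[
v(\pi)=k\Phi(z)+M_{F_+}(z),\qquad v(-\pi)=k\Phi(-z)-M_{F_-}(-z).
\]
Let $z=-re^{i\theta}$, with $0<|\theta|<\pi/2$ fixed and $r\to\infty$. By \eqref{upper}, the terms which contain $e^{zT}$ tend to zero. Since $g_+=0$, the first identity gives $k\Phi(z)=O(r)$. The second then gives
\[
|M_{g_-}(re^{i\theta})|\le Cr\Big(1+\Big|\frac{\Phi(-z)}{\Phi(z)}\Big|\Big).
\]
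By \eqref{asym}, either $M_{g_-}\equiv0$ or its indicator at $\theta$ is at most $\tau(\cos\frac\theta2-|\sin\frac\theta2|)$. Letting $\theta\to\pm\pi/2$, we find that $|M_{g_-}|\le e^{o}$ on the imaginary axis. By Lemma~\ref{PW}, $g_-=0$.

It remains to verify \eqref{weak} for a solution in the sense of \cite{BMR}. In that setting $e^{-\sigma(x)}$ is comparable to $x^{-\kappa}$ near $0$, where $\kappa=1/(\varepsilon c)>1/2$. Fix $0<t_1<t_2<T$. We claim that $u$ is bounded on $S=[t_1,t_2]\times\{0<|x|\le1\}$.

We use the interior $L^2$ to $L^\infty$ estimate and the maximum principle for uniformly parabolic equations in divergence form \cite[Chapter~III, \S\S7--8]{LSU}. For small $\rho>0$, the substitution $t=t_0+\rho s$, $x=\rho\xi$ turns the equation into
\[
\partial_su+\partial_\xi\big(\rho^{-1}a(\rho\xi)\,\partial_\xi u\big)+\partial_\xi u=0 .
\]
On each half of $\{1/2<|\xi|<2\}$ this is parabolic in one direction of time, uniformly in $\rho$. Since $u\in C([0,T);\mathcal H)$, the interior estimate gives $|u(t,x)|\le C|x|^{-1/2}$ on $S$. Let $B$ bound $|u|$ on the parts of $S$ where $t=t_1$, $t=t_2$ or $|x|=1$. For every $\eta>0$, the stationary solution $B+\eta e^{-\sigma(|x|)}$ exceeds $|u|$ for small $|x|$, because $\kappa>1/2$. By the maximum principle it bounds $|\re u|$ and $|\im u|$ on all of $S$. Letting $\eta\to0$ proves the claim.

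Now let $W=\int_{t_1}^{t_2}u\,dt$ and $F=u(t_1)-u(t_2)$. Integrating the equation gives $\ell W=F$ on each half interval. So $W_\pm\mp VF_\pm$ is a linear combination of $1$ and $e^{-\sigma}$. As $e^{-\sigma}\notin L^2$, it is a constant $k_\pm$. Each $u(t)$ is continuous at $0$, so the claim and dominated convergence give $k_+=k_-$. Thus $W\in\D$. Letting $t_1\to0$ and using that $(\ell,\D)$ is closed, we obtain \eqref{weak}.
\end{proof}

\end{document}
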